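\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\emp}{{\rm emp}_{N}}
\newcommand{\ent}{{\rm ent}}
\newcommand{\FN}{{\rm F}_{N}}

\title{A short proof of the generalized transport inequalities\\ for Riesz-type gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia-Zelada and Padilla-Garza proved that the electric energy of a Riesz-type kernel controls dual H\"older distances between probability measures. We give a short proof of their three transport inequalities at full strength. The test function is cut into two pieces, and the Cauchy--Schwarz inequality is applied to each piece. No localization inequality, Sobolev space on a domain, or Sobolev extension operator is needed. We then obtain their concentration bounds, with two corrections, from the same estimate and a semigroup attached to the kernel.
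\end{abstract}

\section{Introduction and motivation}

Consider $N$ particles $X_N=(x_1,\dots,x_N)$ in $\R^d$, with pair interaction $g$ and external potential $V$. Their energy, and their law at inverse temperature $\beta>0$, are
\[
\mathcal H_N(X_N)=\sum_{i\ne j}g(x_i-x_j)+N\sum_{i=1}^N V(x_i),
\qquad
\mathrm d\mathbf P_{N,\beta}=\frac{1}{Z_{N,\beta}}\,e^{-\beta\mathcal H_N(X_N)}\dd X_N .
\]
The example to keep in mind is the Riesz kernel $g(x)=|x|^{2s-d}$, with $0<s<\min\{1,\frac d2\}$.

For large $N$, the system is described by a mean-field energy $\E_V$ and its minimizer $\mu_\infty$. A transport inequality bounds the squared distance from a probability measure $\mu$ to $\mu_\infty$ by the excess energy $\E_V(\mu)-\E_V(\mu_\infty)$. Such inequalities are known for log gases \cite{MM,Pop} and for Coulomb gases \cite{CHM}. The main theorem of Garc\'ia-Zelada and Padilla-Garza \cite[Theorem 3.2]{GP} establishes them for Riesz-type kernels.

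The difficulty is that $\mu$ need not have compact support. In \cite{GP} the measure $\mu-\mu_\infty$ is restricted to a compact set. Since the energy is nonlocal, it then takes real work to bound the restriction by the energy of the whole measure. Here we leave the measure alone and split the test function:
\[
\int f\dd(\mu-\mu_\infty)=\int \chi f\dd(\mu-\mu_\infty)+\int(1-\chi)f\dd\mu ,
\]
where $\chi$ is a cutoff equal to $1$ on a large ball. The excess energy is also a sum of two terms, an interaction term and a confinement term. Cauchy--Schwarz in Fourier space bounds the first integral by the interaction term. Cauchy--Schwarz in $L^2(\mu)$ bounds the second by the confinement term.

This is the whole proof. It is written out in Section~\ref{sect:transport}, and it relies only on two standard identities, which we prove in Section~\ref{sect:prelim}. The later sections deal with concentration and are not needed for the main theorem.

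\section{Main definitions}

We work in the setting of \cite{GP}. We write $B_R$ for the closed ball of radius $R$ about $0$, and $\Prob(\Omega)$ for the probability measures on $\Omega$. An absolutely continuous measure and its density share the same symbol. The Fourier transform is $\widehat f(\xi)=\int e^{-2\pi i x\cdot\xi}f(x)\dd x$, and $\gamma_\varepsilon(x)=\varepsilon^{-d}e^{-\pi|x|^2/\varepsilon^2}$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Interacting gases}

Fix $s\in(0,\min\{1,\frac d2\})$. A Riesz-type kernel of order $s$ is defined in \cite[Definition 2.6]{GP} by ten conditions, most of them on an extension of $g$ to a higher dimension. We keep only the following consequences, so our class of kernels contains theirs.

\begin{definition}
A function $g$ is a \emph{Riesz-type kernel of order $s$} if:
\begin{itemize}
\item[(K1)] $g$ is even and continuous on $\R^d\setminus\{0\}$, $|g(x)|\le C|x|^{2s-d}$, and $g(x)\to g(0):=+\infty$ as $x\to0$.
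\item[(K2)] $c|\xi|^{-2s}\le\widehat g(\xi)\le C|\xi|^{-2s}$.
\item[(K3)] There is $r_0>0$ such that $g(y)\le g(x)$ whenever $2|x|\le|y|<r_0$.
\end{itemize}
For Proposition~\ref{P:thermal} and Theorem~\ref{T:conc}, but not for Theorem~\ref{T:transport}, we also assume:
\begin{itemize}
\item[(K4)] Away from the origin, the Fourier transform of $1/\widehat g$ is a function $-J$ with $0\le J(y)\le C|y|^{-d-2s}$.
\end{itemize}
\end{definition}

\begin{remark}
In the numbering of \cite{GP}, (K1) comes from items 1, 2, 3, 5 and 6, (K2) is item 8, and (K3) comes from items 3 and 9. Condition (K4) comes from item 10, which is printed there without the minus sign. That sign is needed for the Riesz kernel itself to qualify.
\end{remark}

By (K1), $g$ is bounded below and belongs to $L^1+L^\infty$. Hence, if $\mu$ is a bounded probability density, then $|g|*\mu$ is bounded and the potential $h^\mu:=g*\mu$ is bounded and continuous.

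\begin{definition}
For a finite signed measure $\sigma$ we set
\[
\E(\sigma)=\iint g(x-y)\dd\sigma(x)\dd\sigma(y)
\]
if the integral converges absolutely, and $\E(\sigma)=+\infty$ otherwise. For $\mu\in\Prob(\R^d)$ and $\theta>0$ we set
\[
\E_V(\mu)=\E(\mu)+\int V\dd\mu,\qquad
\E_V^\theta(\mu)=\E_V(\mu)+\frac1\theta\ent[\mu],\qquad \ent[\mu]=\int\mu\log\mu ,
\]
with $\E_V^\theta(\mu)=+\infty$ if $\mu$ has no density or $\E_V(\mu)=+\infty$. The minimizers of $\E_V$ and $\E_V^\theta$ over $\Prob(\R^d)$ are the \emph{equilibrium measure} $\mu_\infty$ and the \emph{thermal equilibrium measure} $\mu_\theta$.
\end{definition}

\begin{definition}
The potential $V$ is \emph{admissible} if $V\in C^2$, $V(x)\to\infty$ as $|x|\to\infty$, $\int e^{-\theta V}<\infty$ for every $\theta>0$, and $\mu_\infty\in L^\infty$.
\end{definition}

The minimizers exist because both functionals are weakly lower semicontinuous and have tight sublevel sets. Every other property of them that we use is proved below. Finally, we put
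\[
\zeta_\infty=2h^{\mu_\infty}+V-\int(2h^{\mu_\infty}+V)\dd\mu_\infty,
\qquad \emp=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]

\subsection{H\"older norms}

\begin{definition}
For $\alpha>0$, let $|f|_{\dot C^{0,\alpha}}=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$ and $\|f\|_{C^{0,\alpha}}=|f|_{\dot C^{0,\alpha}}+\|f\|_\infty$. For a signed measure $\sigma$ of total mass zero, the dual norms are
\[
\|\sigma\|_{\dot C^{0,\alpha}_*}=\sup_{|f|_{\dot C^{0,\alpha}}\le1}\int f\dd\sigma,
\qquad
\|\sigma\|_{C^{0,\alpha}_*}=\sup_{\|f\|_{C^{0,\alpha}}\le1}\int f\dd\sigma .
\]
\end{definition}

\begin{remark}\label{R:alpha}
For measures on a compact set $\Omega$, test functions may be defined on $\Omega$ only. When $\alpha\le1$ this makes no difference to the first norm, since McShane's formula $\inf_{y\in\Omega}\{f(y)+|x-y|^\alpha\}$ extends a function of seminorm at most $1$ to $\R^d$ with the same bound. When $\alpha>1$, a test function on $\R^d$ is constant, and a test function on $\Omega$ is Lipschitz with constant at most $(\operatorname{diam}\Omega)^{\alpha-1}$. In all proofs we may therefore assume that $\alpha\le1$ and that test functions are defined on $\R^d$.
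\end{remark}

\section{Main results}

Our main result is a new proof of the following theorem, which is \cite[Theorem 3.2]{GP}.

\begin{theorem}\label{T:transport}
Suppose that $g$ satisfies {\rm(K1)--(K3)}, that $V$ is admissible, and that $\alpha>s$.
\begin{itemize}
\item[1.] For each compact $\Omega\subset\R^d$ there is $C=C(g,\alpha,\Omega)$ such that
\[
\|\mu-\nu\|_{\dot C^{0,\alpha}_*}^2\le C\,\E(\mu-\nu)\qquad\text{for all }\mu,\nu\in\Prob(\Omega).
\]
\item[2.] There is $C=C(V,g,\alpha)$ such that
\[
\|\mu-\mu_\infty\|_{C^{0,\alpha}_*}^2\le C\big(\E_V(\mu)-\E_V(\mu_\infty)\big)\qquad\text{for all }\mu\in\Prob(\R^d).
\]
\item[3.] If $\liminf_{|x|\to\infty}V(x)/|x|^{2\alpha}>0$, there is $C=C(V,g,\alpha)$ such that
\[
\|\mu-\mu_\infty\|_{\dot C^{0,\alpha}_*}^2\le C\big(\E_V(\mu)-\E_V(\mu_\infty)\big)\qquad\text{for all }\mu\in\Prob(\R^d).
\]
\end{itemize}
\end{theorem}

Section~\ref{sect:transport} contains the proof.

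The method also shortens the route to concentration. For this we need a bound on $\mu_\theta$, in the spirit of \cite[Proposition 3.1]{GP}.

\begin{proposition}\label{P:thermal}
Suppose that $g$ satisfies {\rm(K1)--(K4)} and that $V$ is admissible. For every $\theta>0$, the density $\mu_\theta$ is proportional to $e^{-\theta(2h^{\mu_\theta}+V)}$, and
\[
\mu_\theta(x)\le C\min\big\{1,\,e^{-\theta(V(x)-C)}\big\}\qquad\text{for all }x\in\R^d,
\]
where $C$ depends only on $V$ and $g$.
\end{proposition}

Section~\ref{sect:thermal} contains the proof.

\begin{theorem}\label{T:conc}
Suppose that $g$ satisfies {\rm(K1)--(K4)}, that $V$ is admissible, and that $\alpha>s$. There are $c,C>0$, depending only on $V,g,\alpha$, such that the following holds whenever $N\ge2$, $r>0$ and $\theta:=N\beta\ge1$.
\begin{itemize}
\item[1.] Let $I_\theta=\int e^{-\theta\zeta_\infty}\dd x$, which tends to $|\{\zeta_\infty=0\}|$ as $\theta\to\infty$. Then
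\begin{multline*}
\mathbf P_{N,\beta}\big(\|\emp-\mu_\infty\|_{C^{0,\alpha}_*}>r\big)\\
\le\exp\Big(-N^2\beta\big(cr^2-CN^{-\frac{2s}d}\big)+N\big(\log I_\theta+\ent[\mu_\infty]-\beta\E(\mu_\infty)\big)\Big).
\end{multline*}
\item[2.] We have
\[
\mathbf P_{N,\beta}\big(\|\emp-\mu_\theta\|_{C^{0,\alpha}_*}>r\big)
\le\exp\Big(-N^2\beta\big(cr^2-CN^{-\frac{2s}d}-Ce^{-\theta}\big)\Big).
\]
\end{itemize}
\end{theorem}

Section~\ref{sect:conc} contains the proof.

\begin{remark}
Theorem~\ref{T:conc} implies \cite[Theorem 3.4]{GP} up to two corrections. First, item 1 is printed there with $-\log|\operatorname{supp}\mu_\infty|$, whereas the limit of $\log I_\theta$ is $+\log|\{\zeta_\infty=0\}|$. Second, item 2 is stated there without the term $e^{-\theta}$, assuming only $\theta\to\infty$. This term is absorbed by $N^{-2s/d}$ as soon as $\theta\ge\log N$. It cannot be dropped in general, as Section~\ref{sect:appendix} shows.
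\end{remark}

\section{Further work}

\begin{itemize}
\item[1.] The potential of Section~\ref{sect:appendix} grows extremely slowly along a sequence of points. Can the term $e^{-\theta}$ be removed when $V$ grows at least like a power of $|x|$?
\item[2.] Condition (K4) plays no role in Theorem~\ref{T:transport}. How far can it be weakened in Theorem~\ref{T:conc}?
\item[3.] The case $\alpha=s$, raised in \cite{GP}, is not treated here. The last integral in \eqref{eq:Hs} diverges for that exponent.
\end{itemize}

\section{Literature comparison}

Theorem~\ref{T:transport} is due to Garc\'ia-Zelada and Padilla-Garza, and theirs is the only earlier proof we know for these kernels. For item 1 they use the extension theorem for $H^s(\Omega)$. For items 2 and 3 they use a localization inequality for the $H^{-s}$ norm \cite[Proposition 8.1]{GP}, modelled on \cite{PG}. Its proof, their Appendix A, builds sign-preserving extensions by reflection, boundary charts and a partition of unity, and then modifies a nearly optimal test function. Our proof omits all of this, and it derives the three items from the single inequality \eqref{eq:key}.

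The ingredients that remain are not new. Cutting off a test function and applying Cauchy--Schwarz is how Chafa\"i, Hardy and Ma\"ida \cite{CHM} prove the Coulomb inequality for two measures on a compact set. Similar duality bounds for linear statistics appear in \cite[Chapter 4]{Ser}. The splitting of the excess energy is classical, and the confinement term is used to control the tail of $\mu$ in \cite{Pop} and \cite{GP}. Our observation is that the cutoff estimate holds for measures of arbitrary support, so there is no need to reduce to compactly supported measures. By contrast, \cite{MM,Pop} prove the compact case and then extend it. In \cite{Pop} this is done by pushing $\mu$ into an interval and estimating the change in energy.

For concentration, \cite{GP} smears the charges in a higher dimension, using a result of \cite{NRS}. We instead replace $g$ by a smaller, bounded, positive definite kernel. We take this idea from Hess-Childs, Rosenzweig and Serfaty \cite{HRS}, who use a different truncation, and from the heat kernel regularization of Garc\'ia-Zelada \cite{GZ}. The use of the sign of $\emp-\mu$ outside the support of $\mu$ goes back to \cite{PG}. The bound on the partition function by Jensen's inequality is as in \cite{CHM,AS2}. Bounding $\mu_\theta$ at its maximum point follows \cite{AS1,GP}, but we locate that point by averaging over a ball, which avoids their comparison with $\mu_\infty$.

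\section{Preliminaries}\label{sect:prelim}

Both lemmas of this section are standard, and \cite{GP} uses them without detailed proof. We include proofs to keep the paper self-contained.

\subsection{The splitting formula}

\begin{lemma}\label{L:split}
If $\mu\in\Prob(\R^d)$ and $\E_V(\mu)<\infty$, then
\begin{equation}\label{eq:split}
\E_V(\mu)-\E_V(\mu_\infty)=\E(\mu-\mu_\infty)+\int\zeta_\infty\dd\mu .
\end{equation}
Moreover $\zeta_\infty\ge0$, and there is $R\ge1$ such that $\mu_\infty(B_R)=1$ and $\zeta_\infty\ge\frac12(1+|V|)$ outside $B_R$.
\end{lemma}

\begin{proof}
Expanding the quadratic form $\E$ about $\mu_\infty$ gives \eqref{eq:split}. Apply this identity to $(1-t)\mu_\infty+t\mu$. By minimality, $t^2\E(\mu-\mu_\infty)+t\int\zeta_\infty\dd\mu\ge0$ for $0<t<1$, so $\int\zeta_\infty\dd\mu\ge0$. Taking $\mu$ uniform on small balls shows that the continuous function $\zeta_\infty$ is nonnegative. Since $\zeta_\infty-V$ is bounded and $V\to\infty$, we have $\zeta_\infty\ge\frac12(1+|V|)$ outside some $B_R$. Since $\int\zeta_\infty\dd\mu_\infty=0$, this ball carries $\mu_\infty$.
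\end{proof}

\subsection{The energy in Fourier variables}

\begin{lemma}\label{L:parseval}
If $\sigma$ is a finite signed measure with $\E(\sigma)<\infty$, then $\E(\sigma)=\int\widehat g\,|\widehat\sigma|^2$.
\end{lemma}

\begin{proof}
Fourier inversion gives
\[
\iint(g*\gamma_\varepsilon)(x-y)\dd\sigma(x)\dd\sigma(y)=\int\widehat g(\xi)\,e^{-\pi\varepsilon^2|\xi|^2}|\widehat\sigma(\xi)|^2\dd\xi .
\]
Let $\varepsilon\to0$. The right side converges monotonically. On the left, $g*\gamma_\varepsilon\to g$ away from $0$, and the diagonal is negligible because $g(0)=\infty$. Dominated convergence concludes, once we check that
\[
|g*\gamma_\varepsilon(x)|\le C|x|^{2s-d}\le C'(1+|g(x)|)\qquad\text{for }x\neq0.
\]
For the first bound, split $\int g(y)\gamma_\varepsilon(x-y)\dd y$ at $|y|=|x|/2$ and use (K1), together with $\gamma_\varepsilon(z)\le C|z|^{-d}$ on the inner part. For the second, take $\rho=|x|/\delta$. By (K2), and then by (K1) and (K3),
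\[
c\rho^{2s-d}\le\int g\,\gamma_\rho\le C\delta^{2s}\rho^{2s-d}+|g(x)|+C .
\]
The three terms come from the regions $|y|<2|x|$, $2|x|\le|y|<r_0$, and the rest. It remains to fix $\delta$ so small that $C\delta^{2s}\le c/2$.
\end{proof}

\section{Proof of transport inequalities}\label{sect:transport}

Let $s<\alpha\le1$ (see Remark~\ref{R:alpha}). For $R\ge1$, define the cutoff $\chi_R(x)=\min\{1,(R+1-|x|)_+\}$. It equals $1$ on $B_R$ and vanishes outside $B_{R+1}$.

\begin{lemma}\label{L:cutoff}
There is $C=C(g,\alpha,R)$ such that, for every finite signed measure $\sigma$ on $\R^d$ and every $f$ with $|f(0)|\le2$ and $|f|_{\dot C^{0,\alpha}}\le1$,
\[
\Big|\int\chi_Rf\dd\sigma\Big|\le C\,\E(\sigma)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\E(\sigma)<\infty$. The function $\phi=\chi_Rf$ is supported in $B_{R+1}$ and satisfies $\|\phi\|_{C^{0,\alpha}}\le C$. Hence $\|\phi(\cdot+y)-\phi\|_{L^2}^2\le C\min\{|y|^{2\alpha},1\}$. By scaling, $\int|e^{2\pi i\xi\cdot y}-1|^2|y|^{-d-2s}\dd y$ is a positive multiple of $|\xi|^{2s}$. So (K2) and Plancherel's theorem give
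\begin{equation}\label{eq:Hs}
\int\frac{|\widehat\phi|^2}{\widehat g}\le C\int\frac{\|\phi(\cdot+y)-\phi\|_{L^2}^2}{|y|^{d+2s}}\dd y\le C\int\frac{\min\{|y|^{2\alpha},1\}}{|y|^{d+2s}}\dd y ,
\end{equation}
which is finite because $0<s<\alpha$. By Cauchy--Schwarz and Lemma~\ref{L:parseval},
\[
\int|\widehat\phi|\,|\widehat\sigma|\le\Big(\int\frac{|\widehat\phi|^2}{\widehat g}\Big)^{1/2}\Big(\int\widehat g\,|\widehat\sigma|^2\Big)^{1/2}\le C\,\E(\sigma)^{1/2}.
\]
Fourier inversion, applied at $x=0$ to the continuous integrable function $x\mapsto\int\phi(x+y)\dd\sigma(y)$, now gives $\int\phi\dd\sigma=\int\widehat\phi\,\overline{\widehat\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:transport}]
Let $\mu\in\Prob(\R^d)$, $\nu\in\Prob(B_R)$ and $|f|_{\dot C^{0,\alpha}}\le1$. Subtracting a constant, we may assume $f(0)=0$. Write $f=\chi_Rf+(1-\chi_R)f$. Apply Lemma~\ref{L:cutoff} to the first piece. The second piece vanishes on $B_R$, so only $\mu$ sees it, and we apply Cauchy--Schwarz in $L^2(\mu)$. This gives
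\begin{equation}\label{eq:key}
\Big|\int f\dd(\mu-\nu)\Big|^2\le C\,\E(\mu-\nu)+2\int_{|x|>R}f^2\dd\mu .
\end{equation}

\emph{Item 1.} Choose $R$ with $\Omega\subset B_R$. Then the last term of \eqref{eq:key} is zero.

\emph{Items 2 and 3.} We may assume $\E_V(\mu)<\infty$. Take $\nu=\mu_\infty$, and take $R$ from Lemma~\ref{L:split}. In item 2 we have $f^2\le4$. In item 3 we have $f^2\le|x|^{2\alpha}\le C(1+|V|)$. In both cases $f^2\le C\zeta_\infty$ outside $B_R$. Since $\zeta_\infty\ge0$ everywhere, \eqref{eq:key} and \eqref{eq:split} give
\[
\Big|\int f\dd(\mu-\mu_\infty)\Big|^2\le C\Big(\E(\mu-\mu_\infty)+\int\zeta_\infty\dd\mu\Big)=C\big(\E_V(\mu)-\E_V(\mu_\infty)\big).
\]
Taking the supremum over $f$ finishes the proof.
\end{proof}

\begin{remark}
Of admissibility, we used only that $V$ is continuous, that $V\to\infty$, and that $\mu_\infty\in L^\infty$. The proof also covers the Coulomb kernel for $d\ge3$ and $s=\alpha=1$, with \eqref{eq:Hs} replaced by $\int|\widehat\phi|^2/\widehat g=C\int|\nabla\phi|^2$.
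\end{remark}

\section{Proof of the bound on the thermal equilibrium measure}\label{sect:thermal}

From now on we assume (K4) and write $\psi=1/\widehat g$. We use the existence part of the L\'evy--Khintchine theorem \cite[Theorem 8.1]{Sato}: if $J\ge0$ is even and $\int\min\{|y|^2,1\}J(y)\dd y<\infty$, then for each $t>0$ the function $\exp\big(-t\int(1-\cos2\pi\xi\cdot y)J(y)\dd y\big)$ is the Fourier transform of a probability measure.

\begin{lemma}\label{L:semigroup}
For $t>0$ there is an even probability density $p_t$ with $\widehat p_t=e^{-t\psi}$. The kernel $g_t=g*p_t$ is continuous, has Fourier transform $\widehat g\,e^{-t\psi}$, and satisfies
\[
0\le g_t\le g,\qquad g-g_t=\int_0^tp_u\dd u\ \text{ a.e.},\qquad g_t(0)\le Ct^{1-\frac d{2s}} .
\]
Moreover, $\int\min\{|y|^2,1\}\,p_t(y)\dd y\le Ct$.
\end{lemma}

\begin{proof}
The functions $\psi$ and $\int(1-\cos2\pi\xi\cdot y)J(y)\dd y$ are even and bounded by $C|\xi|^{2s}$. By (K4), their Fourier transforms agree away from $0$. Their difference is thus an even polynomial bounded by $C|\xi|^{2s}$, so it is zero. The L\'evy--Khintchine theorem now provides $p_t$, which is a continuous function because $e^{-t\psi}$ is integrable.

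Since $\int_0^\infty e^{-u\psi}\dd u=\widehat g$, we have $g=\int_0^\infty p_u\dd u$ a.e., and so $g_t=\int_t^\infty p_u\dd u$. Its Fourier transform $\widehat g\,e^{-t\psi}$ has integral at most $Ct^{1-d/(2s)}$, by (K2). Hence $g_t$ is continuous and $g_t(0)$ obeys the stated bound. The inequality $g_t\le g$ holds a.e., and then everywhere by continuity. The last claim follows from
\[
\int(1-e^{-\pi|y|^2})\,p_t(y)\dd y=\int(1-e^{-t\psi(\xi)})\,e^{-\pi|\xi|^2}\dd\xi\le Ct.\qedhere
\]
\end{proof}

For probability densities $\mu$ and $\rho$, let $H(\mu|\rho)=\int\mu\log(\mu/\rho)$. This is nonnegative, and it vanishes only when $\mu=\rho$.

\begin{proof}[Proof of Proposition~\ref{P:thermal}]
Write $h=h^{\mu_\theta}$ and $w=2h+V$. Note that $h\ge0$, since $g\ge0$.

\textbf{Step 1:} The formula for $\mu_\theta$.

Let $\rho$ be the probability density proportional to $e^{-\theta w}$. It is bounded and $\int|w|\rho<\infty$, because $w\ge V$. Expanding $\E$ and using the convexity of the entropy, we get for $0<t<1$
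\[
0\le\E_V^\theta\big((1-t)\mu_\theta+t\rho\big)-\E_V^\theta(\mu_\theta)\le t^2\E(\rho-\mu_\theta)-\frac t\theta H(\mu_\theta|\rho).
\]
Letting $t\to0$ shows that $\mu_\theta=\rho$. In particular $\mu_\theta$ is bounded, so $h$ is continuous, and so is $\mu_\theta$.

\textbf{Step 2:} The maximum of $\mu_\theta$.

Let $x_0$ minimize $w$. Since $g*\mathbf 1_{B_1}$ is bounded, the average of $w$ over $B_1$ is at most $C$, uniformly in $\theta$. Thus $w(x_0)\le C$, and therefore $h(x_0)\le C$ and $|x_0|\le C$. We claim that
\[
2h(x_0)-h(x_0+y)-h(x_0-y)\le C\min\{|y|^2,1\}.
\]
For $|y|\le1$ this follows from $w(x_0\pm y)\ge w(x_0)$ and $V\in C^2$. For $|y|>1$ it follows from $h\ge0$. Integrating against $p_t$ and using Lemma~\ref{L:semigroup}, we find
\[
\int_0^t(p_u*\mu_\theta)(x_0)\dd u=h(x_0)-(p_t*h)(x_0)\le Ct .
\]
Divide by $t$ and let $t\to0$. Since $p_u\to\delta_0$ weakly, we obtain $\mu_\theta(x_0)\le C$. The proposition follows from $\mu_\theta(x)=\mu_\theta(x_0)e^{-\theta(w(x)-w(x_0))}$ and $w(x)-w(x_0)\ge\max\{0,V(x)-C\}$.
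\end{proof}

\section{Proof of concentration inequalities}\label{sect:conc}

For a bounded probability density $\mu$ and distinct points $x_1,\dots,x_N$, let
\[
\FN(X_N,\mu)=\frac1{N^2}\sum_{i\ne j}g(x_i-x_j)-\frac2N\sum_{i=1}^Nh^\mu(x_i)+\E(\mu).
\]

\begin{proposition}\label{P:discrete}
For $R\ge1$ there are $c,C>0$, depending only on $g,\alpha,R$, such that
\[
\FN(X_N,\mu)\ge c\,\|\emp-\mu\|_{C^{0,\alpha}_*}^2-C(1+\|\mu\|_{L^\infty})N^{-\frac{2s}d}-C\mu(\R^d\setminus B_R)^2 .
\]
\end{proposition}

\begin{proof}
Let $\sigma=\mu-\emp$, $\eta=N^{-1/d}$ and $t=\eta^{2s}$. By Lemma~\ref{L:semigroup}, we have $g\ge g_t$, $h^\mu\le g_t*\mu+t\|\mu\|_{L^\infty}$ and $g_t(0)/N\le Ct$. Also, $t\psi(\xi)\le C+2\pi\eta^2|\xi|^2$ by (K2). Therefore
\begin{equation}\label{eq:trunc}
\FN+C(1+\|\mu\|_{L^\infty})t\ge\iint g_t(x-y)\dd\sigma(x)\dd\sigma(y)=\int\widehat g\,e^{-t\psi}|\widehat\sigma|^2\ge c\,\E(\sigma*\gamma_\eta).
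\end{equation}
Let $\|f\|_{C^{0,\alpha}}\le1$ and $u=1+f$, so that $0\le u\le2$. Since $\emp$ is a positive measure,
\[
\int f\dd\sigma=\int u\dd\sigma\le\int\chi_Ru\dd\sigma+2\mu(\R^d\setminus B_R).
\]
Replacing $\sigma$ by $\sigma*\gamma_\eta$ changes the last integral by at most $C\eta^\alpha\le Ct^{1/2}$. Lemma~\ref{L:cutoff} then gives
\[
\|\sigma\|_{C^{0,\alpha}_*}\le C\,\E(\sigma*\gamma_\eta)^{1/2}+Ct^{1/2}+2\mu(\R^d\setminus B_R).
\]
Square this inequality and use \eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conc}]
Let $\mu$ be $\mu_\infty$ or $\mu_\theta$. Put $w=2h^\mu+V$, and let $\rho$ be the probability density proportional to $e^{-\theta w}$. Since $\mathcal H_N=N^2\FN+N\sum_iw(x_i)-N^2\E(\mu)$, we have
\[
\mathrm d\mathbf P_{N,\beta}=K^{-1}e^{-N^2\beta\FN}\dd\rho^{\otimes N}
\]
for a normalizing constant $K$. Under $\mu^{\otimes N}$, the mean of $\FN$ is $-\E(\mu)/N$. Jensen's inequality for that measure gives $\log K\ge N\beta\E(\mu)-NH(\mu|\rho)$. Hence, for every event $A$,
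\begin{equation}\label{eq:gibbs}
\mathbf P_{N,\beta}(A)\le\exp\Big(-N^2\beta\inf_A\FN+NH(\mu|\rho)-N\beta\E(\mu)\Big).
\end{equation}
We take $A=\{\|\emp-\mu\|_{C^{0,\alpha}_*}>r\}$ and bound the infimum by Proposition~\ref{P:discrete}.

\emph{Item 1.} With $R$ from Lemma~\ref{L:split}, we have $\mu_\infty(\R^d\setminus B_R)=0$. Moreover $\rho=e^{-\theta\zeta_\infty}/I_\theta$ and $\int\zeta_\infty\dd\mu_\infty=0$, so $H(\mu_\infty|\rho)=\ent[\mu_\infty]+\log I_\theta$. The limit of $I_\theta$ follows from dominated convergence.

\emph{Item 2.} By Proposition~\ref{P:thermal}, $\rho=\mu_\theta$ and $\|\mu_\theta\|_{L^\infty}\le C$. In particular, the last two terms in \eqref{eq:gibbs} are nonpositive. Choose $R$ so large that $V-C\ge1+V/2\ge1$ outside $B_R$, where $C$ is the constant of that proposition. Since $\theta\ge1$, we get $\mu_\theta(\R^d\setminus B_R)\le Ce^{-\theta}\int e^{-V/2}$, which completes the proof.
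\end{proof}

\section{Appendix: the thermal tail cannot be ignored}\label{sect:appendix}

We show that item 2 of Theorem~\ref{T:conc} can fail without the term $e^{-\theta}$, even when $\theta\to\infty$. Let $s<\alpha\le1$, and start from any admissible potential $V_0$.

For each large integer $k$, let $M_k=2\lceil e^{k^3}\rceil$, and choose $M_k$ balls of volume $1/M_k$ whose doubles lie in $\{V_0>k\}$. Do this so that all centres, over all $k$, are at least $10$ apart. Using bump functions, lower $V_0$ inside the doubled balls to obtain a $C^2$ potential $V$ that equals $k$ on the balls of generation $k$ and is at least $k$ on their doubles.

Then $V\to\infty$, and $\int e^{-\theta V}\le\int e^{-\theta V_0}+2^d\sum_ke^{-\theta k}<\infty$. Since $k$ is large, $\zeta_\infty$ is positive on the doubled balls both before and after the change. By \eqref{eq:split} and Lemma~\ref{L:parseval}, the equilibrium measure is unchanged. So $V$ is admissible.

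By Proposition~\ref{P:thermal}, $0\le h^{\mu_\theta}\le C$. Hence, for $\theta\ge1$,
\[
\mu_\theta\ge\frac{e^{-\theta(V+2C)}}{\int e^{-\theta V}}\ge e^{-\theta(V+C')}.
\]
Take $N=M_k/2$ and $\theta=k$. In every configuration, at least half of the balls of generation $k$ are at distance at least $1$ from all the particles. Testing with $f=\min\{1,\operatorname{dist}(\cdot,\{x_1,\dots,x_N\})\}$, which has $\|f\|_{C^{0,\alpha}}\le2$, gives
\[
\|\emp-\mu_\theta\|_{C^{0,\alpha}_*}\ge\tfrac14e^{-k(k+C')}=:2r_k .
\]
The event $\{\|\emp-\mu_\theta\|_{C^{0,\alpha}_*}>r_k\}$ thus has probability $1$. But $r_kN^{s/d}\to\infty$, so for large $k$ any bound of the form $\exp\big(-N^2\beta(c[r_k-CN^{-\alpha/d}]_+^2-CN^{-2s/d})\big)$ is less than $1$.

\end{document}
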